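# Two-sided higher order concentration on Stiefel and Grassmann manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze and Sambale bounded the fluctuations of a smooth function on a Stiefel or Grassmann manifold by norms of its derivatives. We replace these norms by smaller ones and show that the new norms are the correct ones. For every polynomial of degree $k$ on a Stiefel manifold, a Grassmann manifold or the orthogonal group, we determine all moments up to constants depending only on $k$, and obtain matching upper and lower tail bounds. The proof includes a dimension-free decoupling theorem for Haar orthogonal matrices.

## 1. Introduction

Let $n\ge2$ and $H=\mathbb R^{n\times n}$. We write $|\cdot|$ for the Euclidean norm of a tensor and $\|\cdot\|_{\rm op}$ for the operator norm of a matrix. For $A\in H^{\otimes k}$ put $A[x_1,\dots,x_k]=\langle A,x_1\otimes\dots\otimes x_k\rangle$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the orders and degrees involved.

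Throughout, $U,U_1,U_2,\dots,W$ are independent Haar matrices in $O(n)$. With $I_{(d)}=\operatorname{diag}(I_d,0)$, the matrices $UI_{(d)}$ and $UI_{(d)}U^T$ are uniformly distributed on the Stiefel manifold $W_{n,d}$ and the Grassmann manifold $G_{n,d}$. We regard both manifolds as subsets of $H$.

### Previous results

For a partition $\mathcal P$ of $[k]$, let $\|A\|_{\mathcal P}$ be the maximum of $\langle A,\bigotimes_{J\in\mathcal P}x_J\rangle$ over $x_J\in H^{\otimes J}$ with $|x_J|\le1$. Write $\|A\|_{\rm inj}$ for the partition into singletons, and set
$$\mathsf G_p(A)=n^{-k/2}\sum_{\mathcal P}p^{|\mathcal P|/2}\|A\|_{\mathcal P}.$$
Let $f$ be a $C^k$ function near $W_{n,d}$ or $G_{n,d}$, with $d<n$, and let $p\ge2$. In moment form, the order-$k$ theorems of Götze and Sambale [GS, Theorems 1.3, 1.4], as refined by Sambale [S], state that
$$\|f-\mathbb Ef\|_p\le\sum_{j=1}^{k-1}\Big(\frac{Cp}n\Big)^{j/2}\mathbb E\|f^{(j)}\|_{\rm inj}+\Big(\frac{Cp}n\Big)^{k/2}\sup\|f^{(k)}\|_{\rm inj}.\tag{1}$$
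For $k=2$, [GS] also gives intrinsic versions and three Hanson–Wright inequalities. The log-Sobolev inequality and the theorem of Adamczak and Wolff [AW, Theorem 1.2] give
$$\|f-\mathbb Ef\|_p\lesssim\sum_{j=1}^{k-1}\mathsf G_p(\mathbb Ef^{(j)})+\big\|\mathsf G_p(f^{(k)})\big\|_p.\tag{2}$$
Hypercontractive bounds for polynomials on compact groups appear in [EKLM]. All these results are upper bounds.

Two-sided estimates of arbitrary order are known for independent coordinates. Latała [L] treated Gaussian chaos. Meller [M], completing work of Adamczak and Latała [AL], recently treated symmetric variables with regular moment growth, including random signs. To my knowledge no counterpart was known for Haar matrices, even for general quadratic forms.

### The new norms

Fix $p\ge2$. Let $\mathbf E=(E_1,\dots,E_r)$ be Euclidean spaces, called *legs*, and let $x=(x_{ij,\alpha})\in H\otimes E_1\otimes\dots\otimes E_r$. For $L\subset[r]$, the *flattening* $x^{(L)}$ is the matrix with rows indexed by $(i,\alpha_L)$ and columns indexed by $(j,\alpha_{L^c})$. Define
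$$T(\mathbf E)=\big\{x:\ |x|\le\sqrt p,\quad\|x^{(L)}\|_{\rm op}\le\sqrt n\ \text{ for all }L\subset[r]\big\}.$$
With no legs this is $B=\{x\in H:|x|\le\sqrt p,\ \|x\|_{\rm op}\le\sqrt n\}$.

For $s\in J$, let $T_{J,s}\subset H^{\otimes J}$ be this body, with the factor $s$ (the *root*) as the matrix factor and the other factors as legs. For $A\in H^{\otimes k}$ define
$$\mathsf I_p(A)=n^{-k/2}\max_{x_1,\dots,x_k\in B}A[x_1,\dots,x_k],$$
$$\mathsf N_p(A)=n^{-k/2}\max_{\mathcal P}\ \max_{s_J\in J}\ \max_{x_J\in T_{J,s_J}}\Big\langle A,\bigotimes_{J\in\mathcal P}x_J\Big\rangle .$$
Then $\mathsf I_p(A)\le(p/n)^{k/2}\|A\|_{\rm inj}$ and $\mathsf I_p\le\mathsf N_p\le\mathsf G_p$. For $p\le n$ the operator norm constraints are inactive, and the old and new norms are equivalent. For $p>n$ the new ones can be much smaller.

### Results

**Theorem 1 (smooth functions).** Let $\mathcal M$ be $SO(n)$, or $W_{n,d}$ or $G_{n,d}$ with $d<n$, equipped with its uniform measure. Let $f\in C^k(\mathcal M)$. Let $f^{(j)}:\mathcal M\to H^{\otimes j}$ be either

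- the Euclidean derivatives of a $C^k$ extension of $f$, or
- the iterated intrinsic gradients, where $f^{(j)}$ consists of the intrinsic gradients of the entries of $f^{(j-1)}$.

Then for all $p\ge2$,
$$\|f-\mathbb Ef\|_p\le\sum_{j=1}^{k-1}(32\pi)^j\,\mathbb E\,\mathsf I_p(f^{(j)})+(32\pi)^k\big\|\mathsf I_p(f^{(k)})\big\|_p,\tag{3}$$
$$\|f-\mathbb Ef\|_p\lesssim\sum_{j=1}^{k-1}\mathsf N_p(\mathbb Ef^{(j)})+\big\|\mathsf N_p(f^{(k)})\big\|_p.\tag{4}$$

Up to the values of the constants, (3) strengthens (1) and (4) strengthens (2).

Call $A\in H^{\otimes k}$ *traceless* if contracting any two of its row indices, or any two of its column indices, gives zero. Call it *harmonic* if, in addition, the form $A[\cdot,\dots,\cdot]$ is symmetric. Every polynomial of degree at most $k$ on $O(n)$ has a unique expansion (Lemma 9)
$$f(U)=\mathbb Ef+\sum_{j=1}^kA_j[U,\dots,U],\qquad A_j\in H^{\otimes j}\text{ harmonic}.\tag{5}$$
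A polynomial of degree $k$ on $W_{n,d}$ or $G_{n,d}$ is a polynomial in $U$ of degree at most $k$ or $2k$, respectively. Our main theorem therefore covers both manifolds for all $1\le d\le n$.

**Theorem 2 (two-sided concentration).** Let $f$ be as in (5) and put $\Psi(p)=\sum_{j=1}^k\mathsf N_p(A_j)$. For all $n\ge2$ and all $p\ge2$,
$$c_k\Psi(p)\le\|f-\mathbb Ef\|_p\le C_k\Psi(p),$$
$$\mathbb P\big(|f-\mathbb Ef|>C_k\Psi(p)\big)\le e^{-p},\qquad\mathbb P\big(|f-\mathbb Ef|\ge c_k\Psi(p)\big)\ge e^{-C_kp}.$$
Moreover, suppose $f$ comes from $W_{n,d}$ or $G_{n,d}$ with $d<n$. Then (3) and (4), applied on $SO(n)$ to the extension (5), can both be reversed up to a factor $C_k$.

For $p\le n$ this says that Latała's Gaussian formula $\sum_j\mathsf G_p(A_j)$ is also a lower bound. For $k=2$ it is a two-sided Hanson–Wright inequality, valid for every quadratic form and every $d$.

Theorem 2 rests on the next two results. Put $\mathsf D_p(A)=\|A[U_1,\dots,U_k]\|_p$.

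**Theorem 3.** For every $A\in H^{\otimes k}$ and $p\ge2$, $\ \mathsf D_p(A)\asymp\mathsf N_p(A)$.

**Theorem 4 (decoupling).** For every harmonic $A\in H^{\otimes k}$ and $1\le p<\infty$, $\ \|A[U,\dots,U]\|_p\asymp\mathsf D_p(A)$.

**Example.** Let $d<n$ be even. Let $m_1,\dots,m_d$ be the numbers $\pm i^{-1/2}$, $i\le d/2$, and let $f(x)=\sum_{i,j\le d}m_im_jx_{ij}^2$ on $W_{n,d}$. Its tensor $A$ is harmonic because $\sum m_i=0$. Take $p=rn$ with $r\in\{1,\dots,d\}$. We have
$$A[x,y]^2\le\Big(\sum m_i^2x_{ij}^2\Big)\Big(\sum m_j^2y_{ij}^2\Big).$$
Hence $\mathsf I_p(A)$ is the sum of the $r$ largest $m_i^2$, attained at a multiple of a coordinate projection. The one-block partition contributes at most $\sqrt p|A|/n\lesssim\sqrt{r/n}\log(en)\lesssim\log(er)$. Therefore
$$\|f\|_{rn}\asymp\log(er).$$
The right sides of (1) and (2), divided by $\sqrt p$, are nondecreasing in $p$. For any order $k$ and any extension of $f$, they are thus $\gtrsim\sqrt r\,\|f\|_n\asymp\sqrt r$.

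**Remark.** The mixed flattenings are needed. Let $A[x,y,z]=\langle xe_1,zye_1\rangle$ and $p=n^2$, so that $\mathsf D_p(A)\le1$. With root $3$, the tensor $A$ itself satisfies $|A|\le\sqrt p$ and the constraints for empty and full $L$. Yet $n^{-3/2}\langle A,A\rangle=\sqrt n$.

**Sources of the ideas.** The entropy argument in Section 4 adapts the Gaussian shift method of Aden-Ali [A] and Meller [M]. Their shift of a whole block does not detect the mixed flattenings. We shift only the root, by a random amount, and control the resulting contractions with a Grothendieck-type inequality. Flattenings appear in the iterated Khintchine inequalities of Haagerup and Pisier [HP]. The truncation method of Section 3 is modelled on proofs of the noncommutative Khintchine and Grothendieck inequalities [HM, P2]. Section 5 adapts the Maurey–Pisier argument [P1] and iterates it as in [AW].

## 2. Linear forms

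Put $X=\sqrt nU$ and $X_j=\sqrt nU_j$, and let $G$ be a standard Gaussian matrix in $H$. We use three standard facts.

- We can write $G=U(G^TG)^{1/2}$ with independent factors, and $\mathbb E\|G\|_{\rm op}\le2\sqrt n$.
- (Hypercontractivity.) The $L^1$, $L^2$ and $L^4$ norms of a Gaussian polynomial with values in a normed space are equivalent, with constants depending only on the degree.
- (Entropy inequality.) $\int\phi\,d\rho\le\mathrm{KL}(\rho\|\mu)+\log\int e^\phi d\mu$ for probability measures $\rho,\mu$ and bounded $\phi$.

The following comparisons go back to Marcus and Pisier [MP]. The operator norm unit ball is the convex hull of $O(n)$. So for convex $\Phi$ and contractions $R,R'$,
$$\mathbb E\Phi(RUR')\le\mathbb E\Phi(U).\tag{6}$$
Conditioning on $G^TG$ gives, for every seminorm $\Phi$,
$$\mathbb E\Phi(G)\le2\,\mathbb E\Phi(X).\tag{7}$$
Also $\mathbb E[G\mid U]=aX$ with $a=n^{-3/2}\mathbb E\|G\|_{S_1}$, where $S_1$ denotes the trace norm. Hölder's inequality, with $\mathbb E|G|^2=n^2$ and $\mathbb E\operatorname{tr}(G^TG)^2\le3n^3$, gives $a\ge1/\sqrt3$.

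Finally, since $t^p\le(p/e)^pe^t$ for $t\ge0$,
$$\Theta\ge0,\quad\mathbb Ee^\Theta\le e^p\quad\Longrightarrow\quad\|\Theta\|_p\le p.\tag{8}$$

The support function of $B$ is
$$K(M)=\max_{z\in B}\langle M,z\rangle=\min_{M=M'+M''}\big(\sqrt n\|M'\|_{S_1}+\sqrt p\,|M''|\big).$$

**Lemma 5.** If $K(M)=1$, then $\mathbb E\exp(p\langle M,X\rangle^2/16)\le e^p$ and $(10e)^{-1}\le\|\langle M,X\rangle\|_p\le4$.

*Proof.* For an optimal decomposition we have $\langle M,X\rangle^2\le2+2\langle M'',X\rangle^2$ and $|M''|^2\le1/p$. By Jensen's inequality the exponential moment is at most
$$e^{p/8}\,\mathbb E\exp\big(3p\langle M'',G\rangle^2/8\big)\le2e^{p/8}\le e^p.$$
The upper moment bound follows from (8).

Choose $z\in B$ with $\langle M,z\rangle=1$, and let $\phi(x)=\langle M,x\rangle\mathbf 1\{\|x\|_{\rm op}\le5\sqrt n\}$. The event $\{\|G\|_{\rm op}\le4\sqrt n\}$ is symmetric and has probability at least $1/2$, so $\mathbb E|\phi(G+z)|\ge1/2$. The Gaussian shift formula, Hölder's inequality and (6) give
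$$\mathbb E|\phi(G+z)|\le e^{|z|^2/(2(p-1))}\|\phi(G)\|_p\le5e\,\|\langle M,X\rangle\|_p.\qquad\square$$

## 3. Khintchine and Grothendieck inequalities for the bodies $T$

Let $g_l$ be independent standard Gaussian vectors in the legs $E_l$, and put $g_L=\bigotimes_{l\in L}g_l$. Let $h$ be an independent standard Gaussian vector in a further leg $F$. We write $x(h)$, $x(g,h)$ and so on for the contraction of $x$ with these vectors.

We also allow the space $L^2(h)$ of square integrable functions of $h$ as a leg. Each tensor then uses only a finite-dimensional subspace of it. In this section constants depend only on the numbers of legs.

We need two elementary properties.

**(T1)** Membership in $T$ is preserved when a linear contraction is applied to a leg, or when several legs are merged into their tensor product.

**(T2)** If $z$ is any random matrix with values in $B$, then $\mathbb E[z\otimes g_{[r]}]\in T(\mathbf E)$.

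Property (T1) follows from the definition. In (T2), the Euclidean bound is Bessel's inequality. Testing a flattening against unit vectors gives $\mathbb E\langle u,zv\rangle$, where $u,v$ are $\mathbb R^n$-valued, linear in $g_L$ and $g_{L^c}$ respectively, and of $L^2$ norm one. This is at most $\sqrt n$.

**Lemma 6 (truncation).** For $x\in T(\mathbf E,F)$ we can write $x(h)=y(h)+w(h)$, where $y(h)\in C\,T(\mathbf E)$ for every $h$, and $w\in\frac14T(\mathbf E,L^2(h))$.

*Proof.* Let $S=x(g,h)\in H$. We first show that for every $\mathbb R^n$-valued polynomial $v$ in $(g,h)$ of degree at most $m$,
$$\|Sv\|_2\le C_{r,m}\sqrt n\,\|v\|_2,\tag{9}$$
and likewise for $S^T$. Write $g_{r+1}=h$ and $u=Sv$. Let $\nabla_Lu$ be the array of derivatives of $u$ taken once in each $g_l$, $l\in L$. Gaussian integration by parts in $g_1,\dots,g_{r+1}$ gives
$$\mathbb E\langle u,Sv\rangle=\sum_{L\subset[r+1]}\mathbb E\big\langle\nabla_Lu,\ x^{(L)}\nabla_{L^c}v\big\rangle .$$
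The Hermite expansion shows that $\|\nabla_Lu\|_2\le(m+r+1)^{|L|/2}\|u\|_2$, and similarly for $v$. This proves (9).

Define $Y$ by replacing each singular value $\sigma$ of $S$ with
$$\sigma\big(1+\varepsilon^2(\sigma^2/n+|S|^2/p)\big)^{-1/2}.$$
Then $Y\in\varepsilon^{-1}B$. Put $R=S-Y$. Since $1-(1+t^2)^{-1/2}\le t$ for $t\ge0$,
$$|Rv|^2\le\varepsilon^2\big(|S^TSv|^2/n+|S|^2|Sv|^2/p\big).\tag{10}$$
Let $v$ be a polynomial of degree at most $r$. Applying (9) twice gives $\mathbb E|S^TSv|^2\le Cn^2\|v\|_2^2$. By Cauchy–Schwarz, hypercontractivity, (9) and $\mathbb E|S|^2\le p$, we have $\mathbb E|S|^2|Sv|^2\le Cpn\|v\|_2^2$. The construction commutes with transposition, so
$$\|Rv\|_2+\|R^Tv\|_2\le C\varepsilon\sqrt n\,\|v\|_2.\tag{11}$$
Now sum (10) over the standard basis and apply (9), for $S^T$, to the columns of $S$. This gives
$$\mathbb E|R|^2\le\varepsilon^2\big(C\,\mathbb E|S|^2+\mathbb E|S|^4/p\big)\le C\varepsilon^2p.$$

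Set $y(h)=\mathbb E_g[Y\otimes g_{[r]}]$ and $w(h)=\mathbb E_g[R\otimes g_{[r]}]$. Their sum is $x(h)$. By (T2), $y(h)\in\varepsilon^{-1}T(\mathbf E)$. By Bessel's inequality, $\mathbb E|w(h)|^2\le C\varepsilon^2p$.

Consider a flattening of $w$ with the leg $L^2(h)$ on the row side. Testing it against unit vectors gives $\mathbb E\langle u,Rv\rangle$, where $\|u\|_2=\|v\|_2=1$ and $v$ is a polynomial in $g$ of degree at most $r$. By (11) this is at most $C\varepsilon\sqrt n$. If that leg is on the column side, use $R^T$ instead. Finally choose $\varepsilon$ small enough. $\square$

Write $\|A\|_{\mathbf E}=\max_{x\in T(\mathbf E)}\langle A,x\rangle$. For tensors $x,x'$ with a common leg $F$, let $x*x'=\mathbb E[x(h)\otimes x'(h)]$ be their contraction along $F$.

**Lemma 7.**

(a) For $A\in H\otimes E_1\otimes\dots\otimes E_r$, we have $\|A\|_{\mathbf E}\le C\,\mathbb EK(A(g))$.

(b) If $x\in T(\mathbf E,F)$ and $x'\in T(\mathbf E',F)$, then
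$$x*x'\in C\operatorname{conv}\{y\otimes y':y\in T(\mathbf E),\ y'\in T(\mathbf E')\}.$$

*Proof.* (a) Let $A$ have legs $(\mathbf E,F)$ and let $x\in T(\mathbf E,F)$. By Lemma 6,
$$\langle A,x\rangle=\mathbb E\langle A(h),y(h)\rangle+\langle A,\mathbb E[w(h)\otimes h]\rangle.$$
By (T1), $\mathbb E[w(h)\otimes h]\in\frac14T(\mathbf E,F)$. Hence $\frac34\|A\|_{\mathbf E,F}\le C\,\mathbb E\|A(h)\|_{\mathbf E}$. Use this to remove the legs one at a time.

(b) Let $\lambda$ be a linear functional with $|\lambda(y\otimes y')|\le1$ on $T(\mathbf E)\times T(\mathbf E')$. Let $b$ be the supremum of $|\lambda(x*x')|$ over all $F$ and all admissible $x,x'$. It is finite because $|x*x'|\le p$. Applying Lemma 6 to both tensors gives
$$x*x'=\mathbb E\big[y(h)\otimes y'(h)+w(h)\otimes x'(h)+x(h)\otimes w'(h)-w(h)\otimes w'(h)\big].$$
The last three terms are contractions along $L^2(h)$. By (T1), $x(\cdot)\in T(\mathbf E,L^2(h))$, and similarly for $x'$. Thus $b\le C+(\frac14+\frac14+\frac1{16})b$, so $b\le16C/7$. The separation theorem finishes the proof. $\square$

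## 4. Proof of Theorem 3

Put $N(A)=n^{k/2}\mathsf N_p(A)$. We show that $\|A[X_1,\dots,X_k]\|_p\asymp N(A)$.

**Lower bound.** Let $A'\in H^{\otimes J}$ and $x\in T_{J,s}$. Use Lemma 7(a), then (7) in each leg, and then Lemma 5 in the root:
$$|\langle A',x\rangle|\lesssim\mathbb EK\big(A'((g_j)_{j\ne s})\big)\lesssim\mathbb EK\big(A'((X_j)_{j\ne s})\big)\lesssim\|A'[(X_j)_{j\in J}]\|_p.$$
Apply this successively to the blocks of a partition, conditioning on the remaining matrices.

**Upper bound.** We use induction on $k$. The case $k=1$ is Lemma 5.

For $y\in H^{\otimes(k-1)}$ define $A(y)\in H$ by $\langle A(y),z\rangle=\langle A,y\otimes z\rangle$. Condition on $X_k$ and apply the induction hypothesis. It then suffices to fix a partition $\mathcal P$ of $[k-1]$ with roots $s_J$, and to prove
$$\Big\|\sup_x|\langle A(x),X_k\rangle|\Big\|_p\lesssim N(A),\tag{12}$$
where $x=\bigotimes_Jx_J$ with $x_J\in T_{J,s_J}$.

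*Step 1: shifting the roots.* Let $g_1,\dots,g_{k-1}$ be independent standard Gaussian matrices. Given $x$, set
$$\xi_{s_J}=g_{s_J}+x_J(g_{J\setminus\{s_J\}}),\qquad\xi_j=g_j\ \text{ if $j$ is not a root}.$$
Write $\xi^\otimes=\xi_1\otimes\dots\otimes\xi_{k-1}$. Then $\mathbb E\xi^\otimes=x$. Conditionally on the non-root coordinates, $\xi$ is a shifted Gaussian vector. Hence
$$\mathrm{KL}(\operatorname{law}\xi\,\|\operatorname{law}g)=\tfrac12\sum_J|x_J|^2\le kp/2.$$

For $\eta\in H^{k-1}$ let $\zeta(\eta)=\langle A(\eta^\otimes),X_k\rangle/K(A(\eta^\otimes))$, with $0/0=0$. This is a bounded function. Put
$$\Theta=\log\mathbb E_g\exp\big(p\zeta(g)^2/16\big)\ge0 .$$
The variable $\Theta$ depends on $X_k$ but not on $x$. Lemma 5, Fubini's theorem and (8) give $\|\Theta\|_p\le p$. The entropy inequality gives $\mathbb E_\xi\zeta(\xi)^2\le16(k/2+\Theta/p)$. By Cauchy–Schwarz,
$$|\langle A(x),X_k\rangle|=\big|\mathbb E_\xi[\zeta(\xi)K(A(\xi^\otimes))]\big|\le4(k/2+\Theta/p)^{1/2}\,\|K(A(\xi^\otimes))\|_2.$$
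By hypercontractivity, (12) will follow once we show, for every admissible $x$, that
$$\mathbb EK(A(\xi^\otimes))\lesssim N(A).\tag{13}$$

*Step 2: separating repeated Gaussians.* The factor of $\xi^\otimes$ in block $J$ is
$$g_J+x_J(g_{J\setminus\{s_J\}})\otimes g_{J\setminus\{s_J\}}.$$
Expand the product over the blocks. In a given term, let $\mathcal Q\subset\mathcal P$ be the set of blocks where the second summand is chosen. For each non-root $j$ in such a block, the term is linear in $g_j\otimes g_j$.

For a seminorm $\Phi$ on $H\otimes H$ and independent standard Gaussians $g,g'$ in $H$,
$$\mathbb E\Phi(g\otimes g)\le\Phi(\mathbb E[g\otimes g])+2\,\mathbb E\Phi(g'\otimes g).$$
This follows from Jensen's inequality and the identity $g\otimes g-g'\otimes g'=u\otimes v+v\otimes u$, where $u,v=(g\pm g')/\sqrt2$ are independent.

Apply this for each such $j$. Substituting $\mathbb E[g_j\otimes g_j]$ puts leg $j$ of $x_J$ into position $j$. Substituting $g_j'\otimes g_j$ contracts that leg with $g_j'$ and puts $g_j$ into position $j$. So the left side of (13) is at most a constant times a sum of boundedly many terms
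$$\mathbb EK\Big(A\Big(\bigotimes_{J\in\mathcal Q}x_J(g'_{L_J})\otimes g_{J_0}\Big)\Big).\tag{14}$$
Here $L_J\subset J\setminus\{s_J\}$, the tensor $x_J(g'_{L_J})$ occupies the positions $J\setminus L_J$, and $J_0$ is the set of remaining positions in $[k-1]$.

*Step 3: applying Lemma 7(b).* Choose a measurable $z=z(g,g')\in B$ that attains the norm $K$ in (14). Put $F_J=H^{\otimes L_J}$, which is $\mathbb R$ if $L_J=\emptyset$. By (T2) and (T1),
$$\hat z=\mathbb E\Big[z\otimes g_{J_0}\otimes\bigotimes_{J\in\mathcal Q}g'_{L_J}\Big]\in T\big((H)_{j\in J_0},(F_J)_{J\in\mathcal Q}\big).$$
The term (14) equals $\langle A,t\rangle$, where $t$ is obtained by contracting $\hat z$ with each $x_J$ along $F_J$.

Apply Lemma 7(b) to these contractions one after another. It follows that $t$ lies in $C_k$ times the convex hull of the tensors
$$y_0\otimes\bigotimes_{J\in\mathcal Q}y_J,\qquad y_0\in T_{J_0\cup\{k\},\,k},\quad y_J\in T_{J\setminus L_J,\,s_J}.$$
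These tensors are admissible in the definition of $N(A)$. This proves (13) and the theorem. $\square$

## 5. Proof of Theorem 1

The group $SO(n)$ acts transitively on $\mathcal M$, by left multiplication or, on $G_{n,d}$, by conjugation. For an antisymmetric matrix $\Lambda$, the corresponding tangent vector at $z$ is $\Lambda\cdot z=\Lambda z$, respectively $\Lambda z-z\Lambda$. Let $Z$ be uniform on $\mathcal M$ and independent of the Haar matrices.

**Lemma 8.** For Lipschitz $\phi:\mathcal M\to\mathbb R$ and $1\le p<\infty$,
$$\|\phi(Z)-\mathbb E\phi\|_p\le2\pi\,\big\|d\phi(Z)\big((W-W^T)\cdot Z\big)\big\|_p.$$

*Proof.* Choose a random antisymmetric $\Lambda$, independent of $Z$, such that $\|\Lambda\|_{\rm op}\le\pi$ and $e^\Lambda$ is Haar on $SO(n)$. After conjugating by an independent Haar matrix, we may assume that its law is invariant under conjugation by $O(n)$.

Let $Z_t$ be the image of $Z$ under $e^{t\Lambda}$. Each $Z_t$ is uniform and independent of $\Lambda$, and $Z_1$ is independent of $Z_0$. By Rademacher's and Fubini's theorems, almost surely
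$$\phi(Z_1)-\phi(Z_0)=\int_0^1d\phi(Z_t)(\Lambda\cdot Z_t)\,dt.$$
Therefore $\|\phi-\mathbb E\phi\|_p\le\|d\phi(Z)(\Lambda\cdot Z)\|_p$. It remains to prove $\|\ell(\Lambda)\|_p\le2\pi\|\ell(W-W^T)\|_p$ for every linear functional $\ell$.

Let $m=\lfloor n/2\rfloor$. For $\theta\in\mathbb R^m$, let $\Lambda_\theta$ be block diagonal with blocks $\theta_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and a final zero if $n$ is odd. The seminorm $\nu(\theta)=\|\ell(U\Lambda_\theta U^T)\|_p$ is invariant under permutations and sign changes. Hence
$$\frac1m\sum_i|\theta_i|\ \nu(\mathbf 1)\le\nu(\theta)\le\max_i|\theta_i|\ \nu(\mathbf 1).$$
In particular $\|\ell(\Lambda)\|_p\le\pi\nu(\mathbf 1)$. The law of $W-W^T$ is also conjugation invariant. Its parameters satisfy $|\theta_i|\le2$ and $\mathbb E\sum\theta_i^2=\frac12\mathbb E|W-W^T|^2=n-1\ge m$. Thus $\|\ell(W-W^T)\|_p\ge\nu(\mathbf 1)/2$. $\square$

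For both choices of derivatives in Theorem 1, the derivative of $f^{(j)}$ along a tangent vector $v$ is $f^{(j+1)}[\,\cdot\,,v]$. This is the only property we use.

*Proof of (3).* Let $\phi=\mathsf I_p(f^{(j)})$ if $1\le j<k$, and $\phi=f$ if $j=0$. If $w\in B$ and $z\in\mathcal M$, then $(w-w^T)\cdot z\in4B$. So at points of differentiability,
$$\big|d\phi(z)\big((w-w^T)\cdot z\big)\big|\le4\sqrt n\ \mathsf I_p(f^{(j+1)}(z))\qquad(w\in B).$$
Lemmas 8 and 5 now give $\|\phi-\mathbb E\phi\|_p\le32\pi\|\mathsf I_p(f^{(j+1)})\|_p$. Iterating over $j$ gives (3).

*Proof of (4).* Apply Lemma 8 to $\phi=f^{(j)}(\cdot)[U_1,\dots,U_j]$ with $U_1,\dots,U_j$ fixed. The matrix $(W-W^T)\cdot Z$ is a sum of at most four terms, and (6) applies to each of them. This gives
$$\big\|(f^{(j)}(Z)-\mathbb Ef^{(j)})[U_1,\dots,U_j]\big\|_p\le8\pi\,\big\|f^{(j+1)}(Z)[U_1,\dots,U_{j+1}]\big\|_p.$$
Iterating, we obtain for all $1\le p<\infty$
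$$\|f-\mathbb Ef\|_p\le\sum_{j=1}^{k-1}(8\pi)^j\,\mathsf D_p(\mathbb Ef^{(j)})+(8\pi)^k\big\|\mathsf D_p(f^{(k)})\big\|_p.\tag{15}$$
Theorem 3 turns this into (4). $\square$

## 6. Harmonic polynomials

Identify $H^{\otimes m}$ with the operators on $V^{\otimes m}$, where $V=\mathbb R^n$. A *Brauer diagram* is a perfect matching of the row and column indices. We identify it with the operator whose entries are the corresponding products of Kronecker deltas.

By the first fundamental theorem for $O(n)$, Brauer diagrams span the equivariant maps $V^{\otimes j}\to V^{\otimes j'}$ [GW, Chapters 5 and 10]. A product of diagrams is a power of $n$ times a diagram. On $V^{\otimes m}$ they are generated by the swaps $s_{ij}$ and the operators $e_{ij}$, which act as $\omega\omega^T$ on the factors $i,j$. Here $\omega\in V\otimes V$ has entries $\delta_{ab}$.

From $\mathbb EW_{ab}W_{a'b'}=\delta_{aa'}\delta_{bb'}/n$ we get
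$$\mathbb E[W\otimes W]=e_{12}/n,\qquad\mathbb E[W\otimes W^T]=s_{12}/n.\tag{16}$$
Let $\mathcal E_m=\frac1n\sum_{i<j}e_{ij}\ge0$, and let $\Pi_m$ be the orthogonal projection onto $\mathcal T_m=\ker\mathcal E_m=\bigcap\ker e_{ij}$. A tensor $A$ is traceless exactly when $A=\Pi_mA\Pi_m$. Let $\mathcal H_m$ be the space of functions $A[U,\dots,U]$ with $A\in H^{\otimes m}$ harmonic. The space $\mathcal H_0$ consists of the constants.

**Lemma 9.**

(a) The expansion (5) exists and is unique, and the spaces $\mathcal H_j$ are mutually orthogonal.

(b) The projections $P_j$ onto $\mathcal H_j$ satisfy $\|P_jf\|_p\le C_k\|f\|_p$ for all polynomials $f$ of degree at most $k$ and all $p\ge1$.

(c) If $n\ge2m^2$, then $I-\Pi_m=q(\mathcal E_m)$ for a polynomial $q$ with $q(0)=0$ whose degree and coefficients are bounded in terms of $m$.

*Proof.* (a) The projection $\Pi_m$ commutes with $U^{\otimes m}$, and $I-\Pi_m$ is a polynomial in $\mathcal E_m$ without constant term. On $O(n)$, the entries of $e_{ij}U^{\otimes m}$ have degree at most $m-2$. So in
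$$\langle A,U^{\otimes m}\rangle=\langle\Pi_mA\Pi_m,U^{\otimes m}\rangle+\langle A,(I-\Pi_m)U^{\otimes m}\rangle\tag{17}$$
the last term has degree at most $m-2$. The first term on the right is in $\mathcal H_m$, as we see by symmetrizing its tensor. This computes (5) recursively.

For $j>j'$, every diagram $V^{\otimes j}\to V^{\otimes j'}$ vanishes on $\mathcal T_j$. Hence $\mathcal T_j$ and $\mathcal T_{j'}$ share no irreducible constituent, and Schur orthogonality gives $\mathcal H_j\perp\mathcal H_{j'}$.

A harmonic $A\in H^{\otimes m}$ commutes with all $s_{ij}$ and $e_{ij}$. By the double commutant theorem it lies in the span of the matrices $U^{\otimes m}$. So $A[U,\dots,U]\equiv0$ forces $A=0$.

For (b) and (c) we use an interpolation fact. Fix a smooth function $\varphi$ and at most $N$ nodes in $[-R,R]$. Then the degree and the coefficients of the Lagrange interpolant of $\varphi$ are bounded in terms of $\varphi,N,R$, however close the nodes are. Indeed, the divided differences in Newton's formula are bounded by derivatives of $\varphi$.

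(b) For antisymmetric $\Lambda$ let $\partial_\Lambda f(U)=\frac d{dt}f(e^{t\Lambda}U)|_{t=0}$. The function $t\mapsto f(e^{t\Lambda}U)$ is an exponential sum with real frequencies bounded by $\sigma=k\|\Lambda\|_{\rm op}$. The classical Riesz–Boas formula behind Bernstein's inequality writes its derivative at $0$ as its integral against a signed measure. That measure depends only on $\sigma$ and has total variation $\sigma$. By Minkowski's inequality and invariance,
$$\|\partial_\Lambda f\|_p\le k\|\Lambda\|_{\rm op}\|f\|_p.\tag{18}$$
So $\Delta=\mathbb E_W\partial_{W-W^T}^2$ has $L^p$ operator norm at most $4k^2$ on polynomials of degree at most $k$.

By (16) and $\mathbb EW^2=I/n$, we have $\Delta U^{\otimes m}=\Omega_mU^{\otimes m}$, where $\Omega_m$ is the Casimir operator
$$\Omega_m=-2m\Big(1-\frac1n\Big)I+4\mathcal E_m-\frac4n\sum_{i<j}s_{ij}.\tag{19}$$
On $\mathcal T_j$ the symmetric operator $\Omega_j$ is a combination of permutations. It therefore has at most $j!$ distinct eigenvalues there, and they are within $2j^2/n$ of $-2j$. Thus $\Delta$ is diagonalizable on $\mathcal H_j$, with eigenvalues among these.

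If $n\ge4k^2$, choose $\varphi$ equal to $1$ within distance $1/2$ of $-2j$ and equal to $0$ beyond distance $1$. On polynomials of degree at most $k$, $P_j=\varphi(\Delta)$ is then a polynomial in $\Delta$ with bounded degree and coefficients. This gives (b). For $n<4k^2$, use the equivalence of the $L^1$ and $L^\infty$ norms on finitely many finite-dimensional spaces.

(c) We may assume $m\ge2$. The space $\mathcal T_m^\perp$ is the sum of the ranges of the $e_{ij}$, and each range is an equivariant copy of $V^{\otimes(m-2)}$. So the eigenvalues of $\Omega_m$ on $\mathcal T_m^\perp$ are eigenvalues of $\Omega_{m-2}$. By (19) they are at least $-2(m-2)-2m^2/n$. Using (19) again, $\mathcal E_m\ge1-m^2/n\ge1/2$ on $\mathcal T_m^\perp$.

Also $\|\mathcal E_m\|_{\rm op}\le m^2$, and the number of distinct eigenvalues of $\mathcal E_m$ is at most the number of Brauer diagrams. Interpolate, at these eigenvalues and at $0$, a smooth function that vanishes at $0$ and equals $1$ on $[1/2,\infty)$. $\square$

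## 7. Proof of Theorem 4

By Lemma 9(a), both sides are norms on the space of harmonic tensors, and each lies between its values at $p=1$ and $p=\infty$. This settles any bounded range of $n$. We may therefore assume that $n$ is large in terms of $k$.

**Upper bound.** We show that for every traceless $A$, symmetric or not,
$$\|A[U,\dots,U]\|_p\lesssim\mathsf D_p(A).\tag{20}$$
Symmetrization preserves tracelessness and the left side, and does not increase $\mathsf D_p$. So let $A$ be harmonic and put $f(x)=A[x,\dots,x]$.

For $0\le j<k$ the entries of $f^{(j)}$ lie in $\mathcal H_{k-j}$, so they have mean zero on $O(n)$. They also have mean zero on $SO(n)$. Indeed, a monomial of degree less than $n$ omits some column, and so has the same mean on both components of $O(n)$.

Now (15) gives (20) on $SO(n)$. For the other component, apply the same argument to $f(xR)$ with $R$ a reflection.

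**Lower bound.** We use induction on $k$, the case $k=1$ being trivial. Let $f(U)=A[U,\dots,U]$. For $y\in O(n)$ put
$$\phi_y(U)=A[y,U,\dots,U],\qquad\psi_y(U)=A[Uy^TU,U,\dots,U].$$
Norms of $\phi$ and $\psi$ are taken jointly in $U$ and $y=U_1$. The tensor $A[y,\cdot,\dots,\cdot]$ is harmonic, so the induction hypothesis gives $\mathsf D_p(A)\lesssim\|\phi\|_p$.

The matrix $W'=U_1U^T$ is independent of $U$, and
$$k\big(\phi_{U_1}(U)-\psi_{U_1}(U)\big)=(\partial_{W'-W'^T}f)(U).$$
By (18), $\|\phi-\psi\|_p\le2\|f\|_p$.

Let $Q=I-P_{k+1}$ act in the variable $U$, on polynomials of degree at most $k+1$. Since $\phi=Q\phi=Q(\phi-\psi)+Q\psi$, Lemma 9(b) gives
$$\mathsf D_p(A)\lesssim\|f\|_p+\|Q\psi\|_p.$$
It therefore suffices to prove
$$\|Q\psi\|_p\lesssim n^{-1}\mathsf D_p(A),\tag{21}$$
because for large $n$ this term can then be absorbed into the left side.

Number the factors of $H^{\otimes(k+1)}$ by $0,\dots,k$, with row indices $r_j$ and column indices $c_j$. Then $\psi_y=\ell_y(U^{\otimes(k+1)})$, where
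$$\ell_y(M)=\sum A_{(r_0c_1),(r_2c_2),\dots,(r_kc_k)}\ y_{r_1c_0}\ M_{r_0\dots r_k,\,c_0\dots c_k}.$$
By (17), $Q\psi_y=\ell_y\big((I-\Pi_{k+1})U^{\otimes(k+1)}\big)$.

By Lemma 9(c), $I-\Pi_{k+1}$ is a combination, with bounded coefficients, of boundedly many nonempty products of the operators $e_{ij}/n$. Each such product equals $\theta\beta$, where $\theta>0$ and $\beta$ is a Brauer diagram. The product is singular, so $\beta$ is not a permutation. We bound the contribution of one such product.

*The coefficient $\theta$.* Let $\Gamma_\beta$ be the multigraph formed by the matching $\beta$ and the edges $r_jc_j$, $0\le j\le k$. Let $\gamma_\beta$ be its number of cycles.

By (16), $\theta\beta$ is an average of tensors $o_0\otimes\dots\otimes o_k$ with $o_j\in O(n)$. The number $\langle\beta,o_0\otimes\dots\otimes o_k\rangle$ is a product of $\gamma_\beta$ traces of orthogonal matrices, so it is at most $n^{\gamma_\beta}$. Since $\langle\beta,\beta\rangle=n^{k+1}$,
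$$\theta\le n^{\gamma_\beta-k-1}.\tag{22}$$

*The value of the diagram.* An entry of $\beta U^{\otimes(k+1)}$ is a product over the pairs of $\beta$. A row–column pair contributes an entry of $U$. Any other pair contributes a Kronecker delta.

Since $A$ is traceless, $\ell_y(\beta U^{\otimes(k+1)})$ vanishes unless every row–row pair contains $r_1$ and every column–column pair contains $c_0$. As $\beta$ is not a permutation, it has pairs of both kinds. So we may assume that it has exactly one of each, say $\{r_1,r\}$ and $\{c_0,c\}$.

Replace these two pairs by the single pair $\{r,c\}$. This gives a matching $\tau$ between the row indices $r_0,r_2,\dots,r_k$ and the column indices $c_1,\dots,c_k$ of $A$. Then
$$\ell_y(\beta U^{\otimes(k+1)})=A^\tau[y,U,\dots,U],$$
where $A^\tau$ is the traceless tensor obtained by pairing the indices of $A$ according to $\tau$, with the pair $(r,c)$ first.

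Let $\Gamma_\tau$ be the union of $\tau$ with the original pairing $r_0c_1,r_2c_2,\dots,r_kc_k$, and let $\gamma_\tau$ be its number of cycles. Up to the order of the arguments, $A^\tau=\sigma A$ for a permutation $\sigma\in S_k$ with $\gamma_\tau$ cycles. Such a permutation is a product of $k-\gamma_\tau$ transpositions. By (16) and Haar invariance, multiplication by $s_{ij}/n$ does not increase $\mathsf D_p$. Applying (20) conditionally on $U_1$, we obtain
$$\|A^\tau[U_1,U,\dots,U]\|_p\lesssim\mathsf D_p(A^\tau)\le n^{k-\gamma_\tau}\mathsf D_p(A).\tag{23}$$

*Counting cycles.* We claim that $\gamma_\beta\le\gamma_\tau$. Orient $\Gamma_\tau$ so that the edges of $\tau$ go from rows to columns and the other edges go from columns to rows. The graph $\Gamma_\beta$ arises from $\Gamma_\tau$ by deleting the edges $r\to c$ and $c_1\to r_0$, and inserting the paths $r,r_1,c_1$ and $c,c_0,r_0$.

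These paths join tail to tail and head to head. If the deleted edges were on different cycles, those two cycles merge. If they were on the same cycle, the remaining arcs run from $c$ to $c_1$ and from $r_0$ to $r$, and the new paths join them into one cycle. This proves the claim.

By (22) and (23), each product contributes at most $C_kn^{\gamma_\beta-\gamma_\tau-1}\mathsf D_p(A)\le C_kn^{-1}\mathsf D_p(A)$. This proves (21) and the theorem. $\square$

## 8. Proof of Theorem 2

Lemma 9(b), Theorem 4 and Theorem 3 give, in turn,
$$\|f-\mathbb Ef\|_p\asymp\sum_{j=1}^k\|A_j[U,\dots,U]\|_p\asymp\sum_{j=1}^k\mathsf D_p(A_j)\asymp\Psi(p).$$
The upper tail bound follows from Markov's inequality.

Doubling $p$ enlarges each body $T_{J,s}$ by a factor of at most $\sqrt2$, so $\Psi(2p)\le2^{k/2}\Psi(p)$. For $F=f-\mathbb Ef\not\equiv0$, the Paley–Zygmund inequality applied to $|F|^p$ gives
$$\mathbb P\big(|F|\ge\tfrac12\|F\|_p\big)\ge(1-2^{-p})^2\Big(\frac{\|F\|_p}{\|F\|_{2p}}\Big)^{2p}\ge e^{-C_kp}.$$

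Finally, suppose $f$ comes from $W_{n,d}$ or $G_{n,d}$ with $d<n$. Then $f$ has the same law on $SO(n)$ as on $O(n)$. Haar measure on $SO(n)$ has density at most $2$ with respect to Haar measure on $O(n)$, and $\mathsf I_p\le\mathsf N_p\lesssim\mathsf D_p$. So the $j$th term on the right of (3) or (4) is at most a constant times
$$\big\|f^{(j)}(U)[U_1,\dots,U_j]\big\|_p\lesssim\sum_{m=j}^k\big\|A_m[U_1,\dots,U_j,U,\dots,U]\big\|_p\lesssim\sum_{m=j}^k\mathsf D_p(A_m)\lesssim\|f-\mathbb Ef\|_p.$$
The middle inequality is Theorem 4, applied conditionally on $U_1,\dots,U_j$. $\square$

## References

[A] I. Aden-Ali, *On the injective norm of sums of random tensors and the moments of Gaussian chaoses*, arXiv:2503.10580.

[AL] R. Adamczak, R. Latała, *Tail and moment estimates for chaoses generated by symmetric random variables with logarithmically concave tails*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012).

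[AW] R. Adamczak, P. Wolff, *Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order*, Probab. Theory Related Fields 162 (2015).

[EKLM] D. Ellis, G. Kindler, N. Lifshitz, D. Minzer, *Product mixing in compact Lie groups*, arXiv:2401.15456.

[GS] F. Götze, H. Sambale, *Higher order concentration on Stiefel and Grassmann manifolds*, arXiv:2208.07641.

[GW] R. Goodman, N. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[HM] U. Haagerup, M. Musat, *On the best constants in noncommutative Khintchine-type inequalities*, J. Funct. Anal. 250 (2007).

[HP] U. Haagerup, G. Pisier, *Bounded linear operators between C\*-algebras*, Duke Math. J. 71 (1993).

[L] R. Latała, *Estimates of moments and tails of Gaussian chaoses*, Ann. Probab. 34 (2006).

[M] R. Meller, *Moment estimates for chaoses with regular moment growth*, arXiv:2610.05829.

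[MP] M. Marcus, G. Pisier, *Random Fourier Series with Applications to Harmonic Analysis*, Princeton University Press, 1981.

[P1] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986.

[P2] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. 49 (2012).

[S] H. Sambale, *Some notes on higher order concentration of measure*, arXiv:2507.08692.
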